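\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[The Keller--Segel equation in the disk]{Classification of the radial solutions of the Keller--Segel equation in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the radial solutions of
$$
-\Delta u+u=\la e^u\ \text{ in }B_1\subset\R^2,\qquad \partial_\nu u=0\ \text{ on }\partial B_1 .
$$
We prove that, as $\la$ varies, the solutions with $k$ intervals of monotonicity form a single analytic curve, and that for every $\la$ at most one of them has a local minimum at the origin. For all sufficiently small $\la$ we determine the exact number of radial solutions. As $\la\to0$, the solutions with a maximum at the origin develop a bubble of mass $8\pi$ there and concentrate on $\lfloor k/2\rfloor$ circles. This proves the conjectures of Bonheure, Casteras and Rom\'an on the bifurcation branches of the problem.
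\end{abstract}
\maketitle

\section{Introduction}
In the chemotaxis model of Keller and Segel \cite{KS}, cells diffuse and drift towards high concentrations of a chemical that they produce. At equilibrium their density is proportional to the exponential of the concentration $u$. In the unit ball $B_1\subset\R^n$ this leads to
\begin{equation}\label{ks}
\left\{\begin{array}{rcll}
-\Delta u+u-\la e^u&=&0,\ u>0&\text{in }B_1\\
\partial_\nu u&=&0&\text{on }\partial B_1,
\end{array}\right.
\end{equation}
where $\la>0$. The integral of $\la e^u$ is the mass of the solution. Unless otherwise stated, $n=2$.

The first existence results in the plane are due to Wang and Wei \cite{WW} and to Senba and Suzuki \cite{SS}. Solutions of bounded mass concentrate at points as $\la\to0$, and such solutions were constructed by del Pino and Wei \cite{dPW}. Pistoia and Vaira \cite{PV} found radial solutions with mass of order $|\ln\la|$ that concentrate on $\partial B_1$. Bonheure, Casteras and Noris obtained solutions concentrating on several spheres by two different methods \cite{BCN1,BCN2}. Their limit profiles first appeared in \cite{BGNT}, for a power nonlinearity. Finally, Bonheure, Casteras and Rom\'an \cite{BCR} constructed, for small $\la$, a radial solution in the disk with a bubble at the origin and a layer on the boundary.

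Integrating \eqref{ks} shows that nonconstant solutions require $\la<1/e$. We therefore write
$$
\la=\mu e^{-\mu},\qquad \mu>1,
$$
so that $\mu\sim|\ln\la|$ as $\la\to0$. The constant solutions are $\mu$ and a number $\underline u<1$. A nonconstant radial solution is of \emph{type $k$} if $u'$ has exactly $k-1$ zeros in $(0,1)$. It is of type $(k,+)$ if in addition $u(0)>\mu$, and of type $(k,-)$ if $u(0)<\mu$. Let $j_k$ be the $k$-th positive zero of the Bessel function $J_1$, and let $\mu_k=1+j_k^2$. In this notation, the following is known.

\begin{theorem*}[\cite{BCN1}]
For every $k\geq1$, an unbounded continuum $\mathcal B_{k+1}$ of radial solutions bifurcates from $u\equiv\mu$ at $\mu=\mu_k$. Apart from the bifurcation point, it consists of a part $\mathcal B^+_{k+1}$ of type $(k,+)$ and a part $\mathcal B_{k+1}^-$ of type $(k,-)$.
\end{theorem*}

It is conjectured in \cite{BCR}, where the labels are shifted by one, that the solutions of \cite{PV}, \cite{dPW} and \cite{BCR} lie on $\mathcal B_2^-$, $\mathcal B_2^+$ and $\mathcal B_3^+$ respectively, and that those of \cite{BCN1} and \cite{BCN2} coincide and lie on the branches $\mathcal B^-_{k+1}$. The asymptotic behaviour of the oscillating solutions with $u(0)>\mu$ is posed as an open problem in \cite{BCN1}. It is also conjectured there that the bifurcation is transcritical when $n=2$.

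We answer these questions by studying the set of all radial solutions. Let $\Sigma_k^\pm$ be the set of pairs $(\mu,u)$ with $u$ of type $(k,\pm)$, and let $\Sigma_k$ be their union together with the $k$-th bifurcation point. Nondegeneracy and Morse index always refer to radial functions.

\begin{thm}\label{main}
Let $k\geq1$.
\begin{enumerate}
\item[(i)] In the coordinates $(u(0),\mu)$, the set $\Sigma_k$ is a connected embedded analytic curve. Along it, $\mu$ has finitely many critical points and tends to infinity at both ends. Moreover $\Sigma_k^\pm=\mathcal B_{k+1}^\pm$.
\item[(ii)] There is exactly one solution $u_k^-$ of type $(k,-)$ if $\mu>\mu_k$, and none if $\mu\leq\mu_k$. It is nondegenerate and has Morse index $k$.
\item[(iii)] The bifurcation is transcritical, and $\mu_k^*:=\min_{\Sigma_k}\mu<\mu_k$. For large $\mu$ there is exactly one solution $u_k^+$ of type $(k,+)$. It is nondegenerate and has Morse index $k$.
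\item[(iv)] There is $k_0$ such that, for $k\geq k_0$, $\mu$ has exactly one critical point on $\Sigma_k$. As $k\to\infty$,
$$\sqrt{\mu_k^*-1}=j_k-\frac{\pi+o(1)}{4\ln k}.$$
\end{enumerate}
\end{thm}

By (iv), we can count the solutions of all types at once.

\begin{cor}\label{count}
There is $\la_0>0$ such that, for all $\la\in(0,\la_0)$ and all $k\geq1$, the number of solutions of type $k$ is $0$ if $\mu<\mu_k^*$, is $1$ if $\mu\in\{\mu_k^*,\mu_k\}$, and is $2$ otherwise. In particular, \eqref{ks} has $\frac2\pi\sqrt{|\ln\la|}+O(1)$ radial solutions.
\end{cor}

We expect that one can take $k_0=1$, which would extend this count to every $\la$. We have not proved this, and our $k_0$ and $\la_0$ are not explicit.

To describe the limit $\la\to0$, take $p\in(0,1)$. Let $U(r;p)$ be the radial solution of $\Delta U=U$ with $U(0)=p$, continued by the rule that $U'$ changes sign whenever $U$ reaches $1$. Let $\varrho_1(p)<\varrho_2(p)<\cdots$ be its positive turning points. Those of odd index are the reflection points, and those of even index are minima.

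\begin{thm}\label{asym}
For each $k\geq1$ there is a unique $p_k\in(0,1)$ with $\varrho_k(p_k)=1$. Set $U_k=U(\cdot\,;p_k)$, $U_0=0$ and $p_0=0$. As $\la\to0$,
$$
\frac{u_k^-}{|\ln\la|}\to U_k\ \text{ uniformly in }\overline B_1,\qquad
\frac{u_k^+}{|\ln\la|}\to U_{k-1}\ \text{ locally uniformly in }\overline B_1\setminus\{0\}.
$$
Moreover,
$$
\frac{u_k^+(0)}{|\ln\la|}\to2-p_{k-1},\qquad \la e^{u_k^+}\rightharpoonup8\pi\delta_0\ \text{ in a fixed neighbourhood of }0 .
$$
In both cases, if $U$ is the limit profile, then $\la e^u/|\ln\la|$ converges to a measure carried by the reflection circles of $U$. Its density is $2U'(\varrho^-)$ on an interior circle of radius $\varrho$, and $U'(1^-)$ on $\partial B_1$ if that is a reflection circle.
\end{thm}

Thus $u_k^+$ has a bubble and $\lfloor k/2\rfloor$ layers, and the last layer lies on $\partial B_1$ exactly when $k$ is even. The solution of \cite{BCR} is $u_2^+$, for which $U_1=I_0(r)/I_0(1)$, with $I_0$ the modified Bessel function. The limit of $u(0)/|\ln\la|$ is given as $\infty$ in the main theorem of \cite{BCR} and as $0$ in its abstract. Its value is $2-1/I_0(1)$, in agreement with the ansatz used there. As far as we recall, an early preprint version of \cite{BCR} also considered several layers, under a nondegeneracy assumption. No such assumption is needed here.

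The conjectures about $\mathcal B_{k+1}^-$ are made in every dimension, and so we add the following.

\begin{thm}\label{high}
Let $n\geq3$ and $k\geq1$. For small $\la$ there is exactly one solution $u_k^-$ of type $(k,-)$. It is nondegenerate, has Morse index $k$, and satisfies the assertions of Theorem \ref{asym} about $u_k^-$.
\end{thm}

We use a shooting argument, and the main issue is how the $k$-th critical radius depends on $u(0)$. We control it by two identities for the linearized equation. The first is the linearization of a Pohozaev function of the kind introduced by Erbe and Tang \cite{ET}, and shows that the amplitude of each oscillation is monotone. The second extends Chicone's criterion for the period function \cite{Ch} to the damped radial equation; we verify its hypothesis through Schaaf's condition \cite{Sch}. The damping produces a term of indefinite sign, which we handle by comparing a rising arc with the next falling arc at equal heights. Such comparisons are used for sign-changing bound states in \cite{CGY,Tang}.

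Section \ref{s2} sets up the shooting problem. Section \ref{s3} treats the linearized equation, and Section \ref{s4} the solutions with a maximum at the origin. Theorems \ref{main} and \ref{asym} are proved in Sections \ref{s5} and \ref{s6}, and the conjectures are deduced at the end of Section \ref{s6}. Theorem \ref{high} is proved in the appendix.

\section{The shooting problem}\label{s2}
Set $\ep=1/(\mu-1)$, $s=r\sqrt{\mu-1}$ and $w(s)=u(r)-\mu$. A dot denotes $d/ds$, and $v=\dot w$. Then
\begin{equation}\label{ode}
\ddot w+\frac{\dot w}s+f(w)=0,\quad w(0)=\al,\quad\dot w(0)=0,\qquad f(w)=(1+\ep)(e^w-1)-\ep w .
\end{equation}
We also allow $\ep=0$. The function $f$ is strictly convex and satisfies
$$f>-1,\qquad f(0)=0,\qquad f'(0)=1,\qquad f''=f'''=f'+\ep .$$
Its other zero is $\underline w=\underline u-\mu$, and we put $\underline w=-\infty$ if $\ep=0$. On $I=(\underline w,\infty)$ the quotient $f(w)/w$ is positive and strictly increasing. The functions
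$$
F(w)=\int_0^wf,\qquad g=\frac Ff,\qquad G=\frac F{f^2}
$$
are analytic on $I$, and $2g'-1=fG'=1-2Gf'$. Along a solution, all these functions and their derivatives are evaluated at $w(s)$.

\begin{lem}\label{nonlin}
On $I$ we have $g'>0$, and $G'<0<G''$ for $w\neq0$.
\end{lem}
\begin{proof}
First, $f'^2-ff''>0$ on $I$. This is clear for $w\leq0$, and for $w>0$ its derivative is $f''(1+\ep w)>0$. Now $f^2g'=f^2-Ff'$ is positive where $f'\leq0$. On the interval where $f'>0$, the derivative
$$(f^2/f'-F)'=f(f'^2-ff'')/f'^2$$
has the sign of $w$. Since $g'(0)=\frac12$, we obtain $g'>0$.

Next, $f^3G'=f^2-2Ff'$ vanishes at $0$ and has derivative $-2Ff''$, so $G'<0$. Finally, with $d=3f'^2-ff''>0$, we have $f^4G''=d\,(2F-3f^2f'/d)$ and
$$
\Big(2F-\frac{3f^2f'}{d}\Big)'=\frac{f^3\,(5f''^2-3f'f''')}{d^2}.
$$
The right-hand side has the sign of $w$, so $G''>0$.
\end{proof}

The energy $E=\frac12v^2+F$ satisfies $\dot E=-v^2/s$. Let $\mathcal O$ be the set of $(\al,\ep)$ such that either $\underline w<\al\leq0$, or $\al>0$ and $v$ has a positive zero. Take $(\al,\ep)\in\mathcal O$ with $\al\ne0$. The first local minimum of $w$ has its value in $(\underline w,0)$. Since $E$ decreases, $w$ stays in a compact subset of $I$, and it oscillates by Sturm's theorem. Its critical points $0=S_0<S_1<\cdots$ are nondegenerate. They are alternately negative minima and positive maxima, and the values at the minima increase. We call each $[S_j,S_{j+1}]$ an \emph{arc}.

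The implicit function theorem, applied to $w/\al$, shows that $\mathcal O$ is open in $\R\times[0,\infty)$ and that $S_k$ is analytic on $\mathcal O$, with $S_k(0,\ep)=j_k$. The set $\mathcal O$ contains $\R\times\{0\}$, since for $\ep=0$ the energy confines every solution.

A nonconstant radial solution of \eqref{ks} satisfies $u>\underline u$, as one sees at its minimum. Hence $\Sigma_k$ is identified with the level set
$$
\{(\al,\mu):R_k(\al,\mu)=1\},\qquad R_k=\frac{S_k}{\sqrt{\mu-1}} .
$$
On a rising arc contained in $0\le r\leq1$, integrating $(ru')'\leq ru$ gives $u'\leq u/2$. Each such arc crosses the level $\mu$, so
\begin{equation}\label{rise}
u'\leq u/2\ \text{ on rising arcs},\qquad u\geq\mu/2\ \text{ at each local minimum in }[0,1).
\end{equation}

\begin{lem}\label{trans}
We have $\partial_\al S_k(0,\ep)<0$, and $\partial_\al S_k(0,\ep)\to-1/(2\sqrt3)$ as $k\to\infty$ and $\ep\to0$.
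\end{lem}
\begin{proof}
Write $w=\al J_0+\al^2w_2+\cdots$ and test the equation for $w_2$ against $J_0$. This gives
$$
\partial_\al S_k(0,\ep)=-\frac{1+\ep}{2j_kJ_0(j_k)^2}\int_0^{j_k}sJ_0^3\,ds .
$$
Integrating the derivatives of $sJ_1J_0^2$ and $sJ_1^3$, we find
$$\int_0^{j_k}sJ_0^3\,ds=\frac43\int_0^{j_k}J_1^3\,ds=\frac43\int_0^{j_k}J_1^2\,d(-J_0).$$
The function $J_0^2+J_1^2$ decreases. So the ranges of $J_0$ on successive arcs are nested, and at a given value of $J_0$ the function $J_1^2$ decreases from one arc to the next. The last integral is therefore an alternating sum of decreasing terms, and is positive. The limit follows from $j_kJ_0(j_k)^2\to2/\pi$ and $\int_0^\infty sJ_0^3\,ds=2/(\pi\sqrt3)$; see \cite[\S13.46]{Wat}.
\end{proof}

\section{The linearized equation}\label{s3}
Fix $(\al,\ep)\in\mathcal O$ with $\al\neq0$. To a solution $\phi$ of
\begin{equation}\label{lin}
(s\dot\phi)^{\displaystyle\cdot}+sf'\phi=0
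\end{equation}
we associate
\begin{gather*}
A=v\dot\phi+f\phi,\qquad D=A+\frac{v\phi}s,\qquad Z=sD+v\phi,\\
P=s\Big(g\dot\phi-\frac{v\phi}2\Big),\qquad Q=P+\frac{s^2D}2=sg\dot\phi+\frac{s^2A}2 .
\end{gather*}
Here $A$ is the variation of the energy at fixed radius, and $D$ is its variation at fixed height. Using $(sv)^{\displaystyle\cdot}=-sf$ and $(fg)'=f$, one computes
\begin{equation}\label{id}
\begin{gathered}
\dot A=-\frac{2v\dot\phi}s,\qquad (sD)^{\displaystyle\cdot}=-\frac{v\phi}s,\qquad (s^2D)^{\displaystyle\cdot}=sA,\qquad \dot D=-\frac Z{s^2},\\
(sZ)^{\displaystyle\cdot}=2sv\dot\phi,\qquad \dot P=s\big(g'-\tfrac12\big)A=\tfrac12sfG'A,\qquad \dot Q=sg'A .
\end{gathered}
\end{equation}

\subsection{Monotonicity of the amplitude}
We say that $\phi$ is \emph{admissible from $s_*\geq0$} if $A>0$, $Q\geq0$ and $s^2D\geq0$ at $s_*$. If $s_*=0$, we also require $\phi$ to be regular there.

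\begin{lem}\label{cone}
If $\phi$ is admissible from $s_*$, then $A$, $Q$ and $D$ are positive on $(s_*,\infty)$. Consequently, on $(s_*,\infty)$,
\begin{equation}\label{signs}
f\phi>0\ \text{ wherever }v\dot\phi\le0,\qquad v\dot\phi>0\ \text{ wherever }f\phi\le0,
\end{equation}
and $\phi$ has exactly one zero on each arc contained in $[s_*,\infty)$.
\end{lem}
\begin{proof}
The function $H=s^2E+sgv$ vanishes at $0$ and satisfies $\dot H=s(F+g'v^2)>0$. So $H>0$. Expanding both sides shows that
$$
HA=v^2Q+F\,s^2D .
$$
As long as $A>0$, the functions $Q$ and $s^2D$ increase strictly, by \eqref{id}. Since $v$ and $F$ do not vanish together, $A$ cannot have a first zero. This proves the first claim and \eqref{signs}. Finally, $\phi$ has opposite signs at the two ends of an arc, and at each of its zeros $\dot\phi$ has the sign of $v$.
\end{proof}

The solution $\phi=\sgn(\al)\,\partial_\al w$ is admissible from $0$. Write $\partial_{|\al|}=\sgn(\al)\partial_\al$. For this $\phi$ and $k\ge1$ we have, at $s=S_k$,
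\begin{equation}\label{der}
\partial_{|\al|}S_k=\frac{\dot\phi}f,\qquad \partial_{|\al|}\big[E(S_k)\big]=D>0,\qquad\partial_{|\al|}\big[S_k^2E(S_k)\big]=2Q>0 .
\end{equation}
Moreover, $\phi$ has $k$ zeros in $(0,S_k)$, and $f\phi>0$ at $S_k$. By Sturm--Liouville theory, a solution of type $k$ with $\partial_{|\al|}S_k>0$ is therefore nondegenerate, with Morse index $k$.

\begin{lem}\label{transv}
If $\partial_\al R_k=0$, then $\partial_\mu R_k<0$.
\end{lem}
\begin{proof}
By Lemma \ref{trans}, $\al\neq0$. Take $\phi$ as in \eqref{der}, so that $\dot\phi(S_k)=0$. The derivative $\zeta=\partial_\mu(u-\mu)$, taken at fixed $r$ and $\al$, solves
$$(s\dot\zeta)^{\displaystyle\cdot}+sf'\zeta=-\ep s(e^w-1),$$
and $\partial_\mu R_k$ has the sign of $\dot\zeta/f$ at $S_k$. We have $f'=(1+\ep)(e^w-1)+1$ and $\int_0^{S_k}sf'\phi=0$. Green's formula thus gives
$$
S_k\,(\phi\dot\zeta)(S_k)=\frac\ep{1+\ep}\int_0^{S_k}s\phi\,ds .
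$$
On the other hand, $(s\dot\phi\,w/f)^{\displaystyle\cdot}=s(w/f)'A-s\phi$. Hence $\int_0^{S_k}s\phi=\int_0^{S_k}s(w/f)'A<0$. Since $f\phi>0$ at $S_k$, the claim follows.
\end{proof}

\subsection{Monotonicity of the critical radii}
From \eqref{id} we get $\big(sv(A+2D)\big)^{\displaystyle\cdot}=-3sfA-4vD$. So the function $M=6P+sG'v(A+2D)$ satisfies
\begin{equation}\label{M}
\dot M=\Gamma+4|G'|Dv,\qquad\text{where }\ \Gamma=sG''v^2(A+2D).
\end{equation}
For admissible $\phi$ we have $\Gamma\geq0$, and the last term has the sign of $v$. Expanding $M$, we also find
\begin{equation}\label{Mend}
M=6sg\dot\phi+\frac{v^2}f\,(3s\dot\phi+2\phi)\qquad\text{wherever }vf'=0 .
\end{equation}

Let $S_j$ be a local minimum of $w$, with $j\geq0$, and define
$$[a,b]=\{s\in[S_j,S_{j+2}]:f'\geq0\}.$$
Then $vf'=0$ at $a$ and at $b$. Since $w(S_j)<w(S_{j+2})<0$, we have $w(a)\leq w(b)<0$, and $w(a)=w(b)$ if $v(b)\neq0$. The next lemma is the key step of the paper.

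\begin{lem}\label{key}
Let $\phi$ be admissible from $a$, with $\dot\phi(a)\geq0$, $Z(a)\geq0$ and
\begin{equation}\label{H}
M(a)+\int_a^{S_{j+1}}\Gamma\,ds>\frac{2v^2D}{f^2}(a).
\end{equation}
Then $\dot\phi(S_{j+1})>0$. If $S_{j+1}\geq3$, then also $\dot\phi(S_{j+2})<0$.
\end{lem}
\begin{proof}
By \eqref{M} and \eqref{H}, $M(S_{j+1})>0$, which means that $\dot\phi(S_{j+1})>0$. On $(a,S_{j+1})$ the function $\phi$ changes sign at most once, from negative to positive. So $s\dot\phi$ first increases and then decreases, and therefore $\dot\phi>0$ on $(a,S_{j+1}]$. By \eqref{id}, $Z\geq0$ on $[a,S_{j+1}]$.

Now let $S_{j+1}\geq3$. At a zero of $\dot\phi$ we have $f\phi>0$, so $(s\dot\phi)^{\displaystyle\cdot}$ has the sign of $-ff'$ there. This sign is negative on $(b,S_{j+2}]$. It therefore suffices to prove that $\dot\phi(b)<0$.

Suppose that $\dot\phi(b)\geq0$. Let $s_0$ be the zero of $w$ in $(S_{j+1},b)$. By \eqref{signs}, $\dot\phi(s_0)<0$. Hence $\dot\phi$ has exactly one zero $z$ in $(S_{j+1},s_0)$, and a first zero $z'$ in $(s_0,b]$. We have $\phi(z)>0>\phi(z')$, and so $\phi<0$ on $[z',b]$ by Lemma \ref{cone}.

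\medskip\noindent{\bf Step 1.} We have $Z(z)\geq0$.

\smallskip
Otherwise $2|v|>zf\geq zw$ at $z$. Since $|sv|$ increases on $(z,s_0)$,
$$
\ln\frac{s_0}z\leq\frac{w(z)}{z|v(z)|}<\frac2{z^2}\leq\frac29,
$$
and so $s_0^2<2z^2$. On $(z,s_0)$ the function $A$ decreases, and $\dot P\geq-\frac12sA$. Also $P(z)=\frac12z|v|\phi>\frac14z^2A(z)$. It follows that $P(s_0)>0$. On $(s_0,b)$ we have $\dot P=\frac12sfG'A>0$, so $P(b)>0$. But at $b$ we have $g\dot\phi\leq0$ and $v\phi\geq0$, whence $P(b)\leq0$. This is a contradiction.

\medskip\noindent{\bf Step 2.} The function $D$ is nonincreasing on $[a,b]$.

\smallskip
By \eqref{id}, $sZ$ decreases on $(S_{j+1},z)$ and increases on $(z,z')$. So $Z\geq0$ on $[S_{j+1},z']$, by Step 1. On $[z',b]$ we have $Z=sD+v\phi>0$. Thus $\dot D=-Z/s^2\leq0$ on all of $[a,b]$.

\medskip\noindent{\bf Step 3.} Conclusion.

\smallskip
Take $w$ as the variable of integration on $[a,S_{j+1}]$ and on $[S_{j+1},b]$. Every height attained on the second interval is attained on the first, with a value of $D$ at least as large. Hence $\int_a^b|G'|Dv\,ds\geq0$, and \eqref{M} and \eqref{H} give
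\begin{equation}\label{Mb}
M(b)>\frac{2v^2D}{f^2}(a).
\end{equation}
If $v(b)=0$, then $M(b)=6bg\dot\phi\leq0$, which contradicts \eqref{Mb}.

If $v(b)\neq0$, then $w(a)=w(b)$. Since $E$ and $D$ are nonincreasing, \eqref{Mb} gives $M>2v^2D/f^2$ at $b$. At this point $f$, $g$, $v$ and $\phi$ are negative and $\dot\phi\geq0$. The definition of $D$ therefore yields
$$
|\phi|=\frac{D+|v|\dot\phi}{|f|+|v|/b}\leq\frac D{|f|}+b\dot\phi .
$$
By \eqref{Mend}, $M\leq\frac{v^2}{|f|}(2|\phi|-3b\dot\phi)\leq2v^2D/f^2$ at $b$. This is again a contradiction.
\end{proof}

\begin{prop}\label{prop}
Let $\phi$ be admissible from the local minimum $S_j$, and assume that $\dot\phi\leq0$ at some point of $[S_j,a]$. Then $f\dot\phi>0$ at $S_{j+1}$. If $S_{j+1}\geq3$, then $f\dot\phi>0$ at $S_k$ for every $k>j$.
\end{prop}
\begin{proof}
At the given point, $\phi<0$ by \eqref{signs}. Since $f'\leq0$ on $[S_j,a)$, we still have $\dot\phi(a)\leq0$. Also $|f|$ increases on $[S_j,a]$, so integrating $(sv)^{\displaystyle\cdot}=s|f|$ gives $2v\leq a|f|$ at $a$.

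Let $\psi$ solve \eqref{lin} with $\psi(a)=-1$ and $\dot\psi(a)=0$. For $\psi$ we have, at $a$,
$$
A=|f|,\quad Q=\tfrac12a^2A,\quad Z=a|f|-2v\geq0,\quad aD=Z+v,\quad M=\frac{2v^2A}{f^2}\geq\frac{2v^2D}{f^2}.
$$
So Lemma \ref{key} applies to $\psi$. The Wronskian $s(\dot\phi\psi-\phi\dot\psi)$ equals the constant $a|\dot\phi(a)|$. At $S_{j+1}$ and $S_{j+2}$, both $\phi$ and $\psi$ have the sign of $f$, and hence $\dot\phi/\phi\geq\dot\psi/\psi$. This transfers the conclusions of the lemma to $\phi$. The argument can then be repeated from $S_{j+2}$.
\end{proof}

\begin{cor}\label{minus}
If $\underline w<\al<0$, then $\partial_\al S_k<0$ for all $k\geq1$.
\end{cor}
\begin{proof}
Apply Proposition \ref{prop} with $j=0$, and use \eqref{der}. The first assertion gives $\partial_\al S_1<0$ for all such $\al$. Hence $S_1>j_1>3$, and the second assertion applies.
\end{proof}

\section{Solutions with a maximum at the origin}\label{s4}
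\subsection{Large values of $\al$}
We begin with the blow-up at the origin.

\begin{lem}\label{bubble}
Consider a sequence of nonconstant radial solutions of \eqref{ks}, of arbitrary types, with $\al\to\infty$. Then $\mu\to\infty$,
$$
u(R_1)\leq\mu-\al+o(\al),\qquad u(R_1)=\mu-\al+o(\mu),\qquad\int_0^{R_1}ru\,dr=\int_0^{R_1}r\la e^u\,dr\to4,
$$
and $\la e^u\mathbf 1_{B_{R_1}}\rightharpoonup8\pi\delta_0$.
\end{lem}
\begin{proof}
Let $\delta^{-2}=\la e^{u(0)}=\mu e^\al$. We have $0<\delta^2u\leq\delta^2u(0)\leq(1+\al)e^{-\al}$. Hence $u(\delta x)-u(0)\to-2\ln(1+x^2/8)$ in $C^1_{\rm loc}$. Choose $r_0=\delta X<R_1$, with $X\to\infty$ so slowly that $\ln X=o(\al)$ and
$$
r_0u'(r_0)\to-4,\quad\int_0^{r_0}r\la e^u\to4,\quad r_0^2\la e^{u(r_0)}\to0,\quad r_0\to0,\quad u(r_0)=u(0)+o(\al).
$$
Fix $\theta\in(0,1]$, and let $r_1\in(r_0,R_1)$ be the first point where $ru'=\theta-4$. Since $(ru')'\leq ru(0)$, we have $r_1^2u(0)\geq\theta$. So $\ln(r_1/r_0)\geq\al/2-o(\al)$, and
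$$u(R_1)\leq u(r_1)\leq u(r_0)-(4-\theta)\ln(r_1/r_0)\le\mu-(1-\theta/2)\al+o(\al).$$
As $\theta$ is arbitrary, the first estimate follows. Since $u>0$, it implies $\al\leq(1+o(1))\mu$, and in particular $\mu\to\infty$.

Now take $\theta=1$. On $[r_0,r_1]$ we have $r^2\la e^u\leq o(1)\,r_0/r$, so this interval contributes $o(1)$ to $\int r\la e^u$. On $[r_1,R_1]$ we have $u\leq\mu-\al/3$. Since $e^t/t$ increases for $t\geq1$, it follows that $\la e^u\leq e\la+2e^{-\al/3}u$ there. The two integrals in the statement are equal because $u'(R_1)=0$. Their common value $m$ thus satisfies $4-o(1)\leq m\leq4+o(1)+o(1)m$. This proves the claims on the mass.

Finally, $ru'\geq-m$ on $[0,R_1]$, and $\ln(R_1/r_0)\leq\frac12(\al+\ln\mu)$. Hence $u(R_1)\geq\mu-\al-o(\mu)$.
\end{proof}

\begin{prop}\label{large}
There is $K>0$ such that, for all $k\geq1$, every solution of type $(k,+)$ with $\al\geq K$ satisfies $\partial_\al S_k>0$.
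\end{prop}
\begin{proof}
It suffices to consider a sequence as in Lemma \ref{bubble}. Let $\phi=\partial_\al w$, so that $\phi(S_1)<0$.

\medskip\noindent{\bf Case 1: $k=1$.} Here $R_1=1$. By Lemma \ref{bubble}, $u$ and $u'$ are bounded for $r\in[\frac12,1]$. Hence $\la e^u\to0$ and $g\to-\infty$ uniformly there. In the variable $r$,
$$
(r\phi_r)_r=r(1-\la e^u)\phi,\qquad Q=rg\phi_r+\tfrac12r^2\big(u'\phi_r+(\la e^u-u)\phi\big).
$$
If $\partial_\al S_1\leq0$, then $\phi_r\geq0>\phi$ at $r=1$. Integrating backwards gives $\phi_r\geq c|\phi|>0$ at $r=\frac12$, with $c>0$ fixed. Then $Q<0$ at this point, contrary to Lemma \ref{cone}.

\medskip\noindent{\bf Case 2: $k\geq2$.} By \eqref{rise}, $u(R_1)\geq\mu/2$. Lemma \ref{bubble} then gives $S_1\leq5$ and $w_1:=w(S_1)\to-\infty$. By convexity, $\frac13\leq|f|\leq1$ on $[w_1,-1]$. So, on the arc $[S_1,S_2]$ and as long as $w\leq-1$,
\begin{equation}\label{flight}
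\tfrac16(s^2-S_1^2)\leq sv\leq\tfrac12s^2 .
\end{equation}
Fix $L\geq10$. By \eqref{flight}, $w\to-\infty$ and $g\le-F\to-\infty$ uniformly on $[S_1,L]$. In particular $S_2>L$. At a zero of $\phi$ in $(S_1,L]$ we would have $\dot\phi>0$ and $Q=s(g+sv/2)\dot\phi<0$, which is impossible. So $\phi<0$ on $[S_1,L]$, and $sD$ increases there by \eqref{id}.

Put $W=S_1D(S_1)$. Since $s^2D$ is increasing, $s^2D\geq LW$ for $s\geq L$. On the part of the arc where $-2\leq w\leq-1$, we have $s>L$, and $v/s\geq\frac18$ by \eqref{flight}. Hence
$$
\int_{S_1}^{S_2}\Gamma\,ds\geq\int_{-2}^{-1}2G''\,\frac vs\,s^2D\,dw\geq\frac{LW}4\int_{-2}^{-1}G''\,dw .
$$
The last integral has a positive limit as $\ep\to0$. On the other hand, $Q(S_1)>0$ gives $M(S_1)>-3S_1^2D(S_1)\geq-15W$. Choosing $L$ large, we obtain
\begin{equation}\label{gain}
M(S_1)+\int_{S_1}^{S_2}\Gamma\,ds>0 .
\end{equation}

Define $a$ as in Section \ref{s3}, with $j=1$. If $\dot\phi\leq0$ somewhere in $[S_1,a]$, Proposition \ref{prop} concludes the proof. Otherwise $Z>0$ on $[S_1,a]$ by \eqref{id}, and $D$ decreases there. Since $|f(w_1)|\leq|f(w(a))|$ and $F(w_1)\geq E(a)$, we have
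$$
\int_{S_1}^a4|G'|Dv\,ds\geq4D(a)\big(G(w_1)-G(w(a))\big)\geq\frac{2v^2D}{f^2}(a).
$$
Together with \eqref{M} and \eqref{gain}, this gives \eqref{H}. Lemma \ref{key} shows that $f\dot\phi>0$ at $S_2$ and $S_3$. Proposition \ref{prop}, with $j=3$, covers all larger indices.
\end{proof}

\subsection{Bounded values of $\al$}
In this range the nonlinear corrections to the period add up logarithmically. Let $c_\ep=(1+\ep)(2+5\ep)/48$.

\begin{prop}\label{bounded}
For each $K>0$ there are $\ep_K>0$ and a function $\beta$ on $[-K,K]\times[0,\ep_K]\subset\mathcal O$ such that
$$
S_k=k\pi+c_\ep\,\beta(\al,\ep)^2\ln k+O(1)\quad\text{in }C^2([-K,K]),
$$
uniformly in $k$ and $\ep$. The functions $\beta$, $\partial_\al\beta$ and $\partial_\al^2\beta$ are continuous, and
$$\beta(0,\ep)=0,\qquad\partial_\al\beta(0,\ep)=\sqrt{2/\pi},\qquad\partial_\al\beta>0 .$$
\end{prop}
\begin{proof}
Choose $\ep_K$ so that the rectangle lies in $\mathcal O$. As $j\to\infty$, we have $S_j\uparrow\infty$ and $E(S_j)\downarrow0$. Indeed, if $E$ had a positive limit, the arcs would have bounded length and $\int v^2$ over each arc would be bounded below. This contradicts $\int_0^\infty v^2/s<\infty$. By Dini's theorem, both limits are uniform on the rectangle.

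Let $\xi_j$ be the value of $\sgn(w)\sqrt{2F(w)}$ at $S_j$. On the next arc, the damping coefficient in \eqref{ode} is $t/(1+t(s-S_j))$, with $t=1/S_j$. Hence, for large $j$,
$$
S_{j+1}=S_j+T(\xi_j,1/S_j),\qquad\xi_{j+1}=-\xi_j\,Y(\xi_j,1/S_j),
$$
where $T(\xi,t)$ and $Y(\xi,t)$ are analytic near $(0,0)$ and depend smoothly on $\ep$. For $t=0$ the energy is conserved, and $T$ is the half-period of an anharmonic oscillator \cite[\S28]{LL}. For $\xi=0$ the equation is linear. These two cases give
$$
Y(\xi,0)=1,\quad T(\xi,0)=\pi(1+c_\ep\xi^2)+O(\xi^4),\quad\partial_tY(0,0)=-\tfrac\pi2,\quad\partial_tT(0,0)=0 .
$$
It follows that $S_j\sim\pi j$ and $\xi_j=O(j^{-1/4})$. Put $\beta_j=(-1)^j\xi_j\sqrt{S_j}$. Then $\beta_{j+1}=\beta_j(1+O(j^{-5/4}))$, so $\beta_j$ is bounded. Substituting $\xi_j=(-1)^j\beta_jS_j^{-1/2}$, we obtain
\begin{equation}\label{rec}
\begin{aligned}
\beta_{j+1}&=\beta_j+\beta_jS_j^{-3/2}B_j(\beta_j,S_j^{-1/2}),\\
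S_{j+1}&=S_j+\pi+\pi c_\ep\beta_j^2S_j^{-1}+S_j^{-3/2}C_j(\beta_j,S_j^{-1/2}),
\end{aligned}
\end{equation}
where $B_j$ and $C_j$ are smooth and depend on $j$ only through its parity.

In the rest of the proof, a prime denotes $\partial_\al$. Differentiating \eqref{rec} gives
\begin{equation}\label{drec}
\begin{aligned}
\beta_{j+1}'-\beta_j'&=O\big(j^{-3/2}|\beta_j'|+j^{-5/2}|\beta_jS_j'|\big),\\
S_{j+1}'-S_j'&=O\big(j^{-1}|\beta_j'|+j^{-2}|S_j'|\big).
\end{aligned}
\end{equation}
So $|\beta_j'|+j^{-1/2}|S_j'|$ grows by a factor at most $1+O(j^{-3/2})$ at each step, and stays bounded. The second line then gives $S_j'=O(\ln j)$. The second derivatives obey the same estimates, with additional terms $O(j^{-3/2})$ in the first line and $O(j^{-1})$ in the second. Hence $\beta_j''=O(1)$ and $S_j''=O(\ln j)$.

Returning to \eqref{rec}, we find, with errors measured in $C^2$, that $\beta_j=\beta+O(j^{-1/2})$ for some function $\beta$, that $S_j=\pi j+O(\ln j)$, and that
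$$S_{j+1}-S_j=\pi+c_\ep\beta^2/j+O(j^{-3/2}).$$
Summation gives the expansion.

At $\al=0$ we have $\beta_j=0$ and $\beta_j'=\sqrt{j_j}\,|J_0(j_j)|\to\sqrt{2/\pi}$. For $\al\neq0$, $\beta_j$ has the sign of $\al$. By \eqref{der}, both $\beta_j^2/S_j$ and $\beta_j^2S_j$ have positive derivative with respect to $|\al|$. This means that $|\beta_jS_j'|<2S_j\beta_j'$. So $\beta_j'>0$, and \eqref{drec} becomes $\beta_{j+1}'=\beta_j'(1+O(j^{-3/2}))$. Hence $\beta'>0$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{s5}
\begin{proof}
{\bf Step 1.} Each set $\Sigma_k\cap\{\mu\leq\bar\mu\}$ is compact, and $\mu_k^*\to\infty$ as $k\to\infty$.

\smallskip
For $\mu\leq\bar\mu$, Lemma \ref{bubble} bounds $\al$, and then the energy bounds $u$, independently of $k$. Sturm comparison of $u'$ with $J_1(j_kr)$ shows that $\max\la e^u\geq\mu_k$ on $\Sigma_k$. This bounds $k$. It also prevents a sequence in $\Sigma_k$ from converging to a constant $\underline u<1$, or to the solution $u\equiv1$ at $\mu=1$. Every limit therefore corresponds to a point of $\mathcal O$, at which $R_k=1$ by continuity.

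\medskip\noindent{\bf Step 2.} Proof of (ii).

\smallskip
By Corollary \ref{minus}, $R_k(\cdot,\mu)$ decreases strictly on $(\underline w,0]$. It tends to infinity as $\al\downarrow\underline w$, and it equals $j_k/\sqrt{\mu-1}$ at $\al=0$. This gives the number of solutions. The remark after \eqref{der} gives nondegeneracy and the index. In particular, $\Sigma_k^-$ is a graph over $\mu\in(\mu_k,\infty)$.

\medskip\noindent{\bf Step 3.} Proof of (i) and (iii).

\smallskip
By Lemma \ref{transv}, $\Sigma_k$ is an analytic submanifold of the $(\al,\mu)$-plane. Orient it by the tangent field $(-\partial_\mu R_k,\partial_\al R_k)$. By the same lemma, every horizontal tangent points towards increasing $\al$. On a simple closed curve, the tangents at a highest and at a lowest point have opposite directions. So no component is closed. By Step 1, $\mu\to\infty$ at both ends of each component.

The function $S_k$ is bounded on each rectangle $[0,K]\times[0,\ep_K]$, while $S_k=\sqrt{\mu-1}$ on $\Sigma_k$. Hence
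\begin{equation}\label{alinf}
\al\to\infty\quad\text{as }\mu\to\infty\text{ in }\Sigma_k^+ .
\end{equation}
By Proposition \ref{large}, $\partial_\al R_k>0$ at all points of $\Sigma_k^+$ with $\mu$ large. But the initial end of any component contains points with arbitrarily large $\mu$ at which $\mu$ is decreasing, that is, at which $\partial_\al R_k<0$. So every component meets the connected set $\Sigma_k^-$, and $\Sigma_k$ is connected.

The curve meets $\{\al=0\}$ only at the bifurcation point. Its two halves are $\Sigma_k^-$ and $\Sigma_k^+$, and $\mu$ has no critical point far out on either. By analyticity, $\mu$ has finitely many critical points. This also proves uniqueness and nondegeneracy in $\Sigma_k^+$ for large $\mu$, and gives the index. The continuum $\mathcal B_{k+1}$ is contained in $\Sigma_k$, and it is the full connected component through the bifurcation point, so it equals $\Sigma_k$. Finally, Lemma \ref{trans} gives $d\mu/d\al<0$ at the bifurcation point.

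\medskip\noindent{\bf Step 4.} Proof of (iv).

\smallskip
Take $K$ from Proposition \ref{large}. For large $k$ we have $\ep\leq\ep_K$ on all of $\Sigma_k$, by Step 1. At a critical point of $\mu$ we have $\partial_\al S_k=0$. So $0<\al<K$, by Corollary \ref{minus}, Lemma \ref{trans} and Proposition \ref{large}. Proposition \ref{bounded} then shows that $\al=O(1/\ln k)$, and that on $[0,\al]$
$$
\partial_\al^2S_k=(1+o(1))\frac{\ln k}{6\pi}>0 .
$$
Since $\partial_\mu R_k<0$ at such a point, every critical point of $\mu$ is a strict local minimum. Hence there is only one. At this point, Taylor's formula and Lemma \ref{trans} give
$$
\sqrt{\mu_k^*-1}=S_k=j_k-(1+o(1))\frac{1/12}{2\ln k/(6\pi)}=j_k-\frac{\pi+o(1)}{4\ln k}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
For $k\geq k_0$, the count follows from (i) and (iv); when $\mu=\mu_k$, one of the two points of $\Sigma_k$ is the constant solution. For the finitely many $k<k_0$, it follows from (ii) and (iii) if $\la_0$ is small. The last assertion follows from $\sqrt{\mu_k^*-1}=k\pi+O(1)$.
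\end{proof}

\section{The proof of Theorem \ref{asym}}\label{s6}
Along $U(\cdot\,;p)$ the quantity $U'^2-U^2$ is nonincreasing. So $U\geq p$, and all the turning points exist. The reflections are transversal, so each $\varrho_i$ is analytic in $p$. The next lemma and its proof are valid in every dimension.

\begin{lem}\label{bill}
Let $\mu\to\infty$, and let $u$ solve the radial equation for $r\geq r_0$, where $r_0\to0$, $u'(r_0)=0$ and $u(r_0)/\mu\to p\in(0,1)$. Then, for every $L$, $u/\mu-U(\cdot\,;p)\to0$ uniformly on $[r_0,L]$, and the $i$-th critical point of $u$ after $r_0$ tends to $\varrho_i(p)$. Moreover, there is $c>0$ such that $|u'|\geq c\mu$ at the points of $[r_0,L]$ where $|u-\mu|\leq1$.
\end{lem}
\begin{proof}
The function $V=u/\mu$ solves $\Delta V=V-e^{\mu(V-1)}$. The energy
$$\mathcal E=\tfrac12(V'^2-V^2)+\mu^{-1}e^{\mu(V-1)}$$
is negative at $r_0$, and $\mathcal E'=-(n-1)V'^2/r$. Hence $V\leq1+o(1)$ and $|V'|\leq2$, and $\mathcal E$ is uniformly Lipschitz away from $r=0$.

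Fix a small $\theta>0$. As long as $V\leq1-\theta$, the exponential term tends to zero, and $V$ converges to $U$ in $C^1$. Let $\sigma=U'(\varrho_1^-)>0$. Near $\varrho_1$, the control on $\mathcal E$ gives
$$|V'|=\sigma+O(\theta+|r-\varrho_1|)+o(1)\qquad\text{where }1-\theta\leq V\leq1+1/\mu .$$
Since $f(w)\geq w$, Sturm's theorem shows that the excursion above the level $V=1$ has length $O(\mu^{-1/2})$. It contains one critical point. So $V$ returns to the level $1-\theta$ after a distance $O(\theta)+o(1)$, with slope $-\sigma+O(\theta)+o(1)$. Letting $\theta\to0$ gives the reflection rule. We repeat the argument at the subsequent reflection points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
By Lemma \ref{bill}, $\varrho_k(p)=\lim_{\mu\to\infty}R_k((p-1)\mu,\mu)$. By Corollary \ref{minus}, $\varrho_k$ is therefore nonincreasing. It is analytic and tends to infinity as $p\to0$, so it is strictly decreasing. Thus there is at most one $p_k$.

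Let $u=u_k^-$ with $k\geq1$, or $u=u_k^+$ with $k\geq2$, and let $r_0$ be the first local minimum of $u$. In the first case, $r_0=0$. In the second, $r_0=R_1\to0$, by \eqref{alinf}, \eqref{rise} and Lemma \ref{bubble}. Along a subsequence, $u(r_0)/\mu\to p\in[\frac12,1]$.

Put $w_0=u(r_0)-\mu$. For $r\geq r_0$ we have $w\geq w_0$, and so $\Delta(u-\mu)+q(u-\mu)=0$ with
$$
q=(\mu-1)\frac{f(w)}w\geq\frac{\mu(1-e^{w_0})}{|w_0|}-1\geq\frac\mu{1+|w_0|}-1 .
$$
If $p=1$, then $q\to\infty$ uniformly, and the number of zeros of $u-\mu$ in $(0,1)$ is unbounded. Hence $p<1$.

Lemma \ref{bill} now gives $\varrho_k(p)=1$ for $u_k^-$, and $\varrho_{k-1}(p)=1$ for $u_k^+$. This proves that $p_k$ exists and that the whole family converges. For $u_k^+$, the assertions on $u(0)=\mu+\al$ and on the bubble follow from Lemma \ref{bubble}, because $\la e^u\to0$ uniformly on $[R_1,\varrho_1/2]$. For $u_1^+$, all the assertions follow directly from that lemma, with $R_1=1$.

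In every case $u/\mu\to U$ in $L^1(B_1)$. For smooth $\varphi$ with $\partial_\nu\varphi=0$, we have $\int\la e^u\varphi=\int u(\varphi-\Delta\varphi)$. Dividing by $\mu$, passing to the limit and integrating by parts identifies the limit measure.
\end{proof}

We end by identifying the solutions constructed earlier.

\begin{cor}\label{conj}
For small $\la$, the solution of \cite{PV} is $u_1^-$, the radial one-bubble solution of \cite{dPW} is $u_1^+$, and the solution of \cite{BCR} is $u_2^+$. The layered solutions of \cite{BCN1,BCN2} are the $u_k^-$. Each lies on the corresponding branch $\mathcal B_{k+1}^\pm$.
\end{cor}
\begin{proof}
Each of these families satisfies $u(r_*)\leq(1-c)\mu$ for some fixed $r_*,c>0$. We claim that this bounds the type. In the original variables, the energy is
$$\tfrac12u'^2+\tfrac12(\mu^2-u^2)+\la e^u-\mu .$$
It is nonincreasing, and its product with $r^{2(n-1)}$ is nondecreasing. Since it is at least a fixed multiple of $\mu^2$ at $r_*$, the same holds on all of $[0,1]$. So $u\leq(1-c')\mu$ at every local minimum, for some $c'>0$. By \eqref{rise}, the lengths of the rising arcs are bounded below, which proves the claim.

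For small $\la$, each member of the family is therefore one of finitely many $u_k^\pm$. By Theorem \ref{asym}, the limit profile and the presence or absence of a bubble determine which one.
\end{proof}

\appendix
\section{Higher dimensions}
Let $n\geq3$ and $\al<0$. We replace $1/s$ by $(n-1)/s$ in \eqref{ode}, and modify \eqref{lin} accordingly. The definition of $S_k$, the formula $\partial_{|\al|}S_k=\dot\phi/f$ and the bounds \eqref{rise} remain valid. The following lemma takes the place of Corollary \ref{minus}.

\begin{lem}\label{app}
Fix $k\geq1$ and a compact interval $J\subset(0,1)$. If $\mu$ is large and $u(0)/\mu\in J$, then $\phi=-\partial_\al w$ has exactly $k$ zeros in $(0,S_k)$, and $\partial_\al S_k<0$.
\end{lem}
\begin{proof}
Let $h=2f+3/(1+\ep)$. It is positive, because $\min f=-1+\ep\ln(1+1/\ep)\geq-1/(1+\ep)$. With $f'_+=\max(f',0)$, set
$$
\psi=f-\frac{v^2f_+'}h,\qquad\chi=vf'_+,\qquad\mathcal R=\chi(\dot\psi-\chi)-\psi\Big(\dot\chi+\frac{n-1}s\chi+f'\psi\Big).
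$$
Where $f'<0$, we have $\mathcal R=-f'f^2>0$. Where $f'>0$, a computation gives
$$
\mathcal R=\frac{v^2}h\Big[f(3f'^2-f''h)+\frac{v^2f'^3}h+\frac{2(n-1)vf'^2}s\Big].
$$
On this set, $3f'^2/f''-h$ vanishes at $w=0$ and has derivative $f'(4-3f'/f'')\geq f'$. Hence $f(3f'^2-f''h)\geq f'f^2$, and
$$
\mathcal R\geq\frac{v^2f'}h\Big[f^2+\frac{v^2f'^2}h+\frac{2(n-1)vf'}s\Big].
$$
The bracket is nonnegative if $v\geq0$, or if $s|f|\geq(n-1)\sqrt h$, or if $s|v|f'\geq2(n-1)h$. The first condition holds on $[0,S_1]$. By Lemma \ref{bill}, $S_1\to\infty$. So on $[S_1,S_k]$ the second condition holds where $|w|\geq1$. By the same lemma, the third holds where $|w|\leq1$. Thus $\mathcal R\geq0$ on $[0,S_k]$, and $\mathcal R\not\equiv0$.

Let $\theta$ and $\Theta$ be the angles of the nonzero vectors $(\phi,\dot\phi)$ and $(\psi,\chi)$, measured clockwise from the negative horizontal axis. Then $\theta(0)=\Theta(0)=0$ and
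$$
\dot\theta=\Lambda(s,\theta):=\sin^2\theta-\frac{n-1}s\sin\theta\cos\theta+f'\cos^2\theta,\qquad\dot\Theta=\Lambda(s,\Theta)+\frac{\mathcal R}{\psi^2+\chi^2}.
$$
The singular term in $\Lambda$ is decreasing near $\theta=0$, so the comparison principle applies from $s=0$. On each arc, $\chi v\geq0$, and $(\psi,\chi)=(f,0)$ at both ends. So $\Theta$ increases by $\pi$ on each arc, and $\theta(S_k)<\Theta(S_k)=k\pi$.

On the other hand, $v$ solves the linearized equation with $f'$ replaced by $f'-(n-1)/s^2$. By Sturm's theorem, $\phi$ vanishes inside each arc. Hence $\theta(S_k)>k\pi-\pi/2$. The two bounds give the number of zeros and show that $f\dot\phi>0$ at $S_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
For large $\mu$ we have $R_k(0,\mu)<1$, while $R_k\to\infty$ as $\al\downarrow\underline w$. So a solution of type $(k,-)$ exists. As in the proof of Theorem \ref{asym}, all such solutions have $u(0)/\mu$ in a fixed compact interval $J\subset(0,1)$. Lemma \ref{app} gives uniqueness, nondegeneracy and the index. It also gives the monotonicity of $\varrho_k$, and the rest of the proof of Theorem \ref{asym} for $u_k^-$ is unchanged.
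\end{proof}

The nodal type is preserved along $\mathcal B_{k+1}^-$, so this half-branch is unbounded by Rabinowitz's alternative \cite{Rab}. It is bounded for bounded $\mu$, by the energy estimate, so it contains $u_k^-$ for all large $\mu$. The proof of Corollary \ref{conj} then applies to the solutions of \cite{PV,BCN1,BCN2} in every dimension.

\end{document}
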